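# Global solutions of the Poisson–Nernst–Planck–Navier–Stokes system with degenerate viscosity, without a singular pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a compressible electrolyte whose viscosity is proportional to the density, global solutions were known only when the pressure tends to $-\infty$ at vacuum. We remove this assumption in dimensions two and three, for large data with vacuum and any number of ionic species. We construct global renormalized solutions whenever $\int_0^1\sqrt{p'(s)/s}\,ds=\infty$, a condition that allows continuous pressures with $p(0)=0$. In three dimensions this condition is sharp for weak sequential stability under vanishing forces. When it fails, as it does for $p=a\rho^\gamma$, we construct global solutions whose ion equations hold up to a defect controlled by the entropy inequality. All these solutions satisfy weak–strong uniqueness. For binary electrolytes we also prove the electroneutral limit, with a rate.

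## 1. Introduction and results

Let $\Omega=(\mathbb R/2\pi\mathbb Z)^d$ with $d\in\{2,3\}$, and let $Q=(0,T)\times\Omega$ with $T$ arbitrary. Fix $\mu,\varepsilon,A_i>0$ and $z_i\in\mathbb R$ for $1\le i\le N$. We study

$$\partial_t\rho+\operatorname{div}(\rho u)=0,\tag{1}$$
$$\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)-2\mu\operatorname{div}(\rho Du)=-J,\tag{2}$$
$$\partial_tc_i+\operatorname{div}(c_iu)=A_i\operatorname{div}J_i,\tag{3}$$
$$-\varepsilon\Delta\psi=q,\tag{4}$$

where
$$J_i=\nabla c_i+z_ic_i\nabla\psi,\qquad J=\sum_iJ_i,\qquad q=\sum_iz_ic_i .$$
Here $(\nabla u)_{ab}=\partial_bu_a$, and $Du$ is the symmetric part of $\nabla u$.

### Previous results

For constant viscosities, Marroquin and Wang [2] constructed global weak solutions with $p=a\rho^\gamma$. For degenerate viscosity without ions, the theory rests on the Bresch–Desjardins (BD) entropy [3]. There, weak stability is due to Mellet and Vasseur [4], and existence to Vasseur and Yu [5] and Li and Xin [6]; see also [7, 8]. None of [4–8] needs a singular pressure.

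For (1)–(4), the best result I know is that of Bresch, Kazakova and Tonnelier [1]. They found a BD entropy for the two-species system. They obtained global weak solutions when $p\sim-\rho^{-k}$ near vacuum with $k\ge4$, proving the stability step and outlining the construction.

They argue that a singular pressure is needed, as in earlier work on coupled systems [9, 10]: equation (3) contains $u$, while (2) gives no information on $u$ in vacuum. They also announce work on the electroneutral limit. This paper determines what is needed of the pressure.

### Pressure laws

Throughout, $p\in C^\infty(0,\infty)$, $p'>0$, and $p'(s)\asymp s^{\gamma-1}$ as $s\to\infty$ for some $\gamma\ge1$. As $s\to0$ we assume one of the following.

- **(P$_0$)** $p(s)\to0$ and $sp'(s)\to0$.
- **(P$_k$)** $p'(s)\asymp s^{-1-k}$ for some $k>0$.

Define $H\ge 0$ by $H''=p'/s$ and $H(1)=H'(1)=0$. Put $\Theta(s)=\int_1^s\sqrt{p'(\sigma)/\sigma}\,d\sigma$. The decisive condition is

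$$\int_0^1\sqrt{p'(s)/s}\;ds=\infty .\tag{V}$$

It holds under (P$_k$) and fails for $a\rho^\gamma$. It also holds if $p(s)=a'/|\ln s|$ near $0$. Thus, for any $\rho_\sharp>0$, there is a continuous increasing law with $p(0)=0$ that satisfies (V) and equals $a\rho^\gamma$ for $\rho\ge\rho_\sharp$.

### Entropy and solutions

Set
$$v=\nabla\ln\rho,\quad w=u+\mu v,\quad j_i=2\nabla\sqrt{c_i}+z_i\sqrt{c_i}\nabla\psi,\quad h(a|b)=a\ln\frac ab-a+b .$$
We use the mean of the energy and the BD entropy of [1], together with its dissipation:

$$\mathcal E=\int_\Omega\frac\rho2\big(|w|^2+\mu^2|v|^2\big)+H(\rho)+\frac\varepsilon2|\nabla\psi|^2+\sum_i\Big(h(c_i|1)+\frac{\mu}{A_i}h(c_i|\rho)\Big),$$

$$\mathcal D=\int_\Omega\mu\rho|\nabla u|^2+\mu|\nabla\Theta(\rho)|^2+\mu\varepsilon|\Delta\psi|^2+\sum_i\big(A_i|j_i|^2+4\mu|\nabla\sqrt{c_i}|^2\big).$$

For nonsmooth fields, $\sqrt\rho\,v$ means $2\nabla\sqrt\rho$. As in [7], $\nabla u$ denotes a measurable matrix field such that

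$$\nabla(\rho u)=\rho\nabla u+u\otimes\nabla\rho\tag{5}$$

in distributions. The fields $u,v,\nabla u$ are set to zero on $\{\rho=0\}$. Finite entropy forces $c_i=0$ a.e. on that set.

Data $(\rho_0,m_0,c_{i,0})\in L^1$ are *admissible* if:

- $\rho_0$ and the $c_{i,0}$ are nonnegative with positive masses, and $\sum z_i\int c_{i,0}=0$;
- $m_0=0$ on $\{\rho_0=0\}$, and the entropy $\mathcal E_0$ of the data is finite.

Under (P$_0$), the entropy does not control $c_iu$ in $L^1$. To see this, take $N=2$, $z_1=-z_2$, and let $\eta\to0$ in the exact solutions
$$\rho=\eta,\qquad c_1=c_2=1/|\ln\eta|,\qquad u=\eta^{-1/2}e^{-\mu t}\sin x_1\,e_2 .$$

We therefore renormalize (3). Let $B(\rho,c)=\beta(\rho)b(c)$, where $\beta\in C_c^\infty(0,\infty)$, $b\in C^\infty[0,\infty)$, and $b'$ has compact support. For $\phi\in C^\infty(\overline Q)$, with $B$ evaluated at $(\rho,c_i)$, define

$$S_i(t)=\Big[\int B\phi\Big]_0^t-\int_0^t\!\!\int\Big\{B(\partial_t\phi+u\cdot\nabla\phi)+\phi\,(B-\rho B_\rho-c_iB_c)\operatorname{div}u-A_iJ_i\cdot\nabla(B_c\phi)\Big\}.$$

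The value at time $0$ is computed from the data. Bounds on $\mathcal E$ and $\int\mathcal D$ make every term integrable. For smooth positive solutions of (1), equation (3) holds exactly when all $S_i$ vanish.

**Definition.** An *entropy solution* is a tuple $(\rho,u,c_i,\psi)$ with $\rho,c_i\ge0$ such that:

- **(D1)** The masses of $\rho$ and of each $c_i$ are conserved, and for a.e. $t$
$$\mathcal G(t):=\mathcal E_0-\mathcal E(t)-\int_0^t\mathcal D\ \ge0 .$$
- **(D2)** Equations (1), (2), (4) hold in distributions, with the initial data.
- **(D3)** For all $i,B,\phi$ and a.e. $t$,
$$|S_i(t)|\le C_*\|\phi\|_\infty\Big[\|\beta\|_\infty\|sb''\|_\infty\,\mathcal G(t)+\|\sqrt s\beta'\|_\infty\|\sqrt s\,b'\|_\infty\Big(\mathcal G(t)\int_0^t\mathcal G\Big)^{1/2}\Big],$$
where $C_*=\max_i(\sqrt{A_i/\mu}+\sqrt{2A_i}/\mu)$.

It is a *renormalized solution* if all $S_i$ vanish for a.e. $t$.

### Results

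**Theorem 1 (existence).** For all admissible data there is an entropy solution on $(0,T)$. This includes $p=a\rho^\gamma$ for every $\gamma\ge1$. Moreover:

- (a) If (V) holds, the solution is renormalized.
- (b) It satisfies (3) in distributions, with $c_iu\in L^1(Q)$, if (P$_k$) holds with $k>3$. The same is true if (V) holds and $c_i/\sqrt\rho\in L^2(Q)$.

To state the sharpness of (V), call $(\rho,u,c_i,\psi)$ a *regular solution with force* $G\in L^1(Q)$ if:

- $\rho,1/\rho,c_i$ are nonnegative and bounded, $u,\nabla\rho\in L^4(Q)$, and (D1) holds;
- (1)–(3) hold in distributions with their data, with $G$ added to the right side of (2);
- $-\varepsilon\Delta\psi=\Pi_Lq$ for some $L\le\infty$, where $\Pi_L$ projects onto the Fourier modes $|\xi|\le L$.

An *approximating sequence* is a sequence of regular solutions with $G_n\to0$ in $L^1(Q)$, $L_n\to\infty$ and $\sup_n\mathcal E_n(0)<\infty$, whose data converge in $L^1$ to admissible data.

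**Theorem 2 (the threshold for stability).**

- (a) Every approximating sequence has a subsequence along which $(\rho_n,\rho_nu_n,c_{i,n})$ converges in $L^1(Q)$. The limit satisfies (D1)–(D3), with $\limsup\mathcal E_n(0)$ in place of $\mathcal E_0$. If (V) holds, all $S_i$ vanish.
- (b) Suppose (V) fails, $d=3$, $N=2$, $z_1=-z_2$ and $A_1=A_2$. Then there is a smooth approximating sequence whose limit is smooth and strictly positive but violates (3). It solves (1), (3), (4) exactly, and $G_n\to0$ in $L^\infty(0,T;L^r)$ for every $r<2$.

Given smooth fields with $\bar\rho,\bar c_i>0$, write $\tilde u=u-\bar u$ and so on, and put $\bar f_i=\bar c_i/\bar\rho$. Define

$$\mathcal R=\int\frac\rho2\big(|\tilde w|^2+\mu^2|\tilde v|^2\big)+H(\rho|\bar\rho)+\frac\varepsilon2|\nabla\tilde\psi|^2+\sum_i\Big(h(c_i|\bar c_i)+\frac\mu{A_i}h(c_i|\rho\bar f_i)\Big),$$

where $H(\rho|\bar\rho)=H(\rho)-H(\bar\rho)-H'(\bar\rho)\tilde\rho$.

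**Theorem 3 (uniqueness and electroneutral limit).** Let $(\rho,u,c_i,\psi)$ be any entropy solution.

- (a) If the barred fields solve (1)–(4) on $\overline Q$, then $\mathcal R(t)\le C\mathcal R(0)$ for a.e. $t$. In particular, the two solutions coincide if their data do.
- (b) Let $N=2$ and $z_1=-z_2\neq0$. Let $(\bar\rho,\bar u,\bar c)$ be a smooth solution on $\overline Q$, with $\bar\rho,\bar c>0$, of (1), of (2) with $J=2\nabla\bar c$, and of
$$\partial_t\bar c+\operatorname{div}(\bar c\bar u)=\frac{2A_1A_2}{A_1+A_2}\Delta\bar c .$$
Put $\bar c_1=\bar c_2=\bar c$ and $z_1\bar\psi=\frac{A_2-A_1}{A_1+A_2}\ln\bar c$. Then $\mathcal R(t)\le C(\mathcal R(0)+\varepsilon)$ for a.e. $t$, with $C$ independent of $\varepsilon$.

**What is not proved.** I do not prove that the defect vanishes for $p=a\rho^\gamma$. Theorem 2(b) shows that, in three dimensions, this cannot follow from the entropy inequality and consistency of the approximation alone. That example uses a vanishing force, and it is not a nonexistence result. Also, (D1) is the mean of the two inequalities in [1], as in the $\kappa$-entropy framework of [8, 11]. I do not claim each inequality separately.

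**Borrowed ideas.** The effective velocity $w$ comes from [11], and renormalization in $u$ from [7]. The removal of a defect by a second renormalization, and the truncated relative entropy, follow Fischer [12, 13]. The fluid part of $\mathcal R$ is that of [14]. Controlling a defect by an entropy gap follows [15]. The counterexample uses the critical scaling of Cioranescu and Murat [16].

**Notation.** Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\varphi_K(u)=\chi(|u|/K)$ for $K\ge1$. Let $b_M$ be smooth with
$$b_M(s)=s\ \text{ on }[0,M],\qquad 0\le b_M'\le1,\qquad s|b_M''|\le 1/M,$$
and with $b_M'$ compactly supported. Such a function exists because $\int^\infty ds/s=\infty$.

## 2. Preliminaries

### The entropy identity

The gradient of (1), together with (5), gives

$$\partial_t(\rho v)+\operatorname{div}(\rho v\otimes u)=-\operatorname{div}(\rho\nabla u^T).\tag{6}$$

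Hence (2) with force $G$ is equivalent to

$$\partial_t(\rho w)+\operatorname{div}(\rho w\otimes u)=\mu\operatorname{div}(\rho\nabla u)-\nabla p-J+G.\tag{7}$$

Consider a smooth positive solution with $-\varepsilon\Delta\psi=\Pi_Lq$. Test (7) with $w$ and (6) with $\mu^2v$. Since $\nabla v$ is symmetric,
$$\frac d{dt}\int\frac\rho2(|w|^2+\mu^2|v|^2)=\int-\mu\rho|\nabla u|^2+(G-\nabla p-J)\cdot w .$$
Equations (1) and (3) give $\frac d{dt}\int H(\rho)=\int\nabla p\cdot u$ and
$$\frac d{dt}\int\sum_ih(c_i|1)+\frac\varepsilon2|\nabla\psi|^2=\int J\cdot u-\sum_iA_i|j_i|^2,$$
$$\frac d{dt}\sum_i\int\frac{h(c_i|\rho)}{A_i}=\sum_i\int J_i\cdot(v-\nabla\ln c_i)=\int J\cdot v-4\sum_i|\nabla\sqrt{c_i}|^2-\varepsilon|\Delta\psi|^2 .$$
Adding these, with weight $\mu$ on the last, yields

$$\frac{d\mathcal E}{dt}+\mathcal D=\int G\cdot w.\tag{8}$$

Equation (7) was tested only with $w$. So (8) survives a Galerkin approximation in $w$.

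### Two lemmas

**Lemma 4.** Let $y>0$ be a classical solution of $\partial_ty+\operatorname{div}(yV)=A\Delta y$ on $[0,T')$, $T'\le T$, with smooth datum $y_0>0$. Then $C^{-1}\le y\le C$ and $\|\nabla y\|_{L^6_{t,x}}\le C$, where $C$ depends only on $A,T,y_0$ and $\|V\|_{L^6_{t,x}}$.

*Proof.* For $d\le3$, the heat kernel $\Gamma$ satisfies $\Gamma\in L^{3/2}(Q)$ and $\nabla\Gamma\in L^{6/5}(Q)$. On an interval $I=[t,t+\tau]$, Duhamel's formula gives
$$\sup_I\|y\|_\infty\le\|y(t)\|_\infty+\|\nabla\Gamma\|_{L^{6/5}((0,\tau)\times\Omega)}\|V\|_6\sup_I\|y\|_\infty .$$
Take $\tau$ small and iterate to get the upper bound. Next,
$$(\partial_t-A\Delta)\ln y=A|\nabla\ln y|^2-V\cdot\nabla\ln y-\operatorname{div}V\ge-\frac{|V|^2}{4A}-\operatorname{div}V .$$
Duhamel's formula now bounds $\ln y$ from below. The gradient bound is maximal regularity for the heat equation with right side $-\operatorname{div}(yV)$. ∎

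**Lemma 5.** Let $Z\in L^2(0,T;H^1)$ be vector valued and solve $\partial_tZ=\operatorname{div}X+f+\nu$ with datum $Z_0\in L^1$. Here $X\in L^2$, $f\in L^1$, and $\nu$ is a finite measure on $[0,T)\times\Omega$. Let $\Phi\in C^2$ have bounded first and second derivatives on a closed convex set containing the values of $Z$ and $Z_0$. Then, for smooth $\phi$ and a.e. $t$,

$$\Big|\Big[\int\Phi(Z)\phi\Big]_0^t-\int_0^t\!\!\int\Big\{\Phi(Z)\partial_t\phi-X:\nabla(\Phi'(Z)\phi)+f\cdot\Phi'(Z)\phi\Big\}\Big|\le\|\Phi'\|_\infty\|\phi\|_\infty\|\nu\| .$$

*Proof.* Mollify in $x$ at scale $\sigma$. For each $x$, the function $Z^\sigma(\cdot,x)$ has bounded variation. Its derivative is $(\operatorname{div}X^\sigma+f^\sigma)\,dt+\nu^\sigma_x$, where $\int\|\nu_x^\sigma\|\,dx\le\|\nu\|$. The one-dimensional BV chain rule gives the inequality for $Z^\sigma$. As $\sigma\to0$ along a subsequence, $\Phi'(Z^\sigma)\to\Phi'(Z)$ in $L^2H^1$ and boundedly a.e. So every term converges. ∎

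## 3. Construction of approximate solutions

**Proposition 6.** For all admissible data there is an approximating sequence whose data converge to them, with $\mathcal E_n(0)\le\mathcal E_0$.

*Proof.* Fix $\delta>0$ and $L=1/\delta$. Replace $(\rho_0,m_0,c_{i,0})$ by its image under $e^{\delta\Delta}$. The new data are smooth, with positive density and concentrations.

The entropy is translation invariant and convex in $(\rho,\rho u,c_i)$; note that $\rho|w|^2=|\rho u+\mu\nabla\rho|^2/\rho$. By Jensen's inequality, mollification does not increase it. Neither does $\Pi_L$.

*Galerkin scheme.* Let $X_l$ be the vector trigonometric polynomials of degree at most $l$. Given $w\in C([0,\tau];X_l)$, solve
$$\partial_t\rho+\operatorname{div}(\rho w)=\mu\Delta\rho,\qquad\text{and set}\quad u=w-\mu\nabla\ln\rho .$$
Then (1) holds exactly. Next solve (3) with $-\varepsilon\Delta\psi=\Pi_Lq$. The map $(c_i)\mapsto\nabla\psi$ has finite rank, and the conserved masses bound $\nabla\psi$ in every $C^m$. Linear parabolic theory and a contraction therefore give unique positive $\rho,c_i$, smooth in $x$ and locally Lipschitz in $w$.

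We require (7) to hold against test functions in $X_l$, with
$$G=-\delta|w|^4w,$$
and with $w(0)$ the projection of the initial effective velocity. The mass matrix is invertible since $\rho>0$. The integrated equation is thus a contraction for small $\tau$, as in the usual Galerkin scheme [17, Ch. 7]. By (8),

$$\mathcal E(t)+\int_0^t\mathcal D+\delta\int_0^t\!\!\int|w|^6=\mathcal E(0).$$

Apply Lemma 4 to $\rho$ with $V=w$. It bounds $\rho^{\pm1}$ in $L^\infty$ and $\nabla\rho$ in $L^6$, hence $u$ in $L^6$. Apply it again to $c_i$ with $V=u-A_iz_i\nabla\psi$. All these bounds are independent of $l$ and of the existence time.

The entropy now bounds $w$ in $L^\infty L^2$, hence in $X_l$. For fixed $l$, parabolic regularity bounds all spatial derivatives of the solution. It therefore extends to $[0,T]$.

*The limit $l\to\infty$.* By the Aubin–Lions lemma, $\rho$ and $c_i$ are compact in $L^2(Q)$. The momentum is bounded in $L^\infty L^2\cap L^2H^1$, and each of its Fourier coefficients is equicontinuous in time. It is therefore compact in $L^2(Q)$, and so is $u$.

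The forces converge weakly in $L^{6/5}$, along a subsequence, to some $G_\delta$. Since $\delta\|w\|_6^6\le C$, we have $\|G_\delta\|_{L^1}\le C\delta^{1/6}$ with $C$ independent of $\delta$. All equations pass to the limit, and (D1) follows by lower semicontinuity. The limit is a regular solution with force $G_\delta$. Take $\delta=1/n$. ∎

## 4. Compactness

We prove the first two assertions of Theorem 2(a). We pass to subsequences freely, and assume that the data converge a.e.

### Step 1: the density

The entropy inequality gives uniform bounds on:

- $\sqrt{\rho_n}$ in $L^\infty H^1$;
- $\sqrt{\rho_n}u_n$ and $\nabla\psi_n$ in $L^\infty L^2$;
- $\sqrt{\rho_n}\nabla u_n$, $\nabla\Theta(\rho_n)$, $j_{i,n}$ and $\Delta\psi_n$ in $L^2(Q)$;
- $\sqrt{c_{i,n}}$ in $L^\infty L^2\cap L^2H^1\subset L^{10/3}(Q)$.

By (1) and [18], $\rho_n\to\rho$ in $C([0,T];L^1)$ and a.e.

The mass of $\rho_n(t)$ is bounded below and its $L^3$ norm is bounded above. So $\{C^{-1}\le\rho_n(t)\le C\}$ has measure at least $C^{-1}$ for a fixed $C$. Poincaré's inequality then bounds $\Theta(\rho_n)$ in $L^2H^1$. In particular, **under (V) we have $\rho>0$ a.e. in $Q$**.

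Let $\Theta_*=\max(\Theta,0)$ under (P$_0$) and $\Theta_*=|\Theta|$ under (P$_k$). The hypotheses on $p$ give

$$s+|p(s)|+sp'(s)\le C(1+\Theta_*(s)^2)\le C(1+H(s)).\tag{9}$$

Thus $\Theta_*(\rho_n)$ is bounded in $L^{10/3}(Q)$. It follows that $p(\rho_n)\to p(\rho)$ in $L^1$. It also follows that $\sqrt{\rho_np'(\rho_n)}$ converges in $L^2$, to a limit vanishing a.e. on $\{\rho=0\}$.

### Step 2: a renormalized identity

Fix $i$ and write $c=c_i$, $A=A_i$. For a regular solution, Lemma 5 applies to $(\rho,\rho u,c)$ with $\nu=0$. It shows that $S_i=0$. It also shows that, for $\varphi\in C_c^\infty(\mathbb R^d)$, the function $Z=\varphi(u)B(\rho,c)$ satisfies

$$\partial_tZ+u\cdot\nabla Z+\varphi\,(\rho B_\rho+cB_c)\operatorname{div}u-A\operatorname{div}(\varphi B_cJ_i)=-A\varphi J_i\cdot\nabla B_c+\operatorname{div}X+f.\tag{10}$$

Here $X=2\mu B\,Du\,\varphi'(u)$ and
$$f=-AB_cJ_i\cdot\nabla[\varphi(u)]-2\mu\rho Du:\nabla\Big(\frac B\rho\varphi'(u)\Big)+\frac B\rho\varphi'(u)\cdot(G-\nabla p-J).$$
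By Step 1, uniformly in $n$,

$$\|X\|_{L^2}+\|f\|_{L^1}\le C_B\big(\|\varphi'\|_\infty+\|\varphi''\|_\infty\big).\tag{11}$$

The remaining term on the right of (10) is bounded in $L^1$, because

$$J_i\cdot\nabla B_c=2\beta\,cb''\;j_i\cdot\nabla\sqrt c+2\sqrt\rho\,\beta'\sqrt c\,b'\;j_i\cdot\nabla\sqrt\rho.\tag{12}$$

### Step 3: velocity and concentrations

The functions $Z_n$ are bounded in $L^2H^1$. By (10), $\partial_tZ_n$ is bounded in $L^1H^{-3}$. So $Z_n$ is compact in $L^2(Q)$ by [18, Corollary 4].

By a diagonal argument, $\varphi(u_n)b(c_n)$ converges a.e. on $\{\rho>0\}$ for all $\varphi,b$ in countable dense families of compactly supported functions. By Fatou's lemma, $\liminf(|u_n|+c_n)<\infty$ a.e. on that set. Choosing $\varphi,b$ concentrated near a finite cluster point shows that $(u_n,c_n)$ converges a.e. on $\{\rho>0\}$. Call the limit $(u,c)$, and set it to zero elsewhere.

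For every $\lambda>0$ we have $\lambda c\le h(c|\rho)+e^\lambda\rho$. Hence $\limsup\iint_{\{\rho=0\}}c_n\le C/\lambda$, and this limit is zero. Thus $c_n\to c$ in measure, and $\sqrt{c_n}\to\sqrt c$ in $L^2(Q)$. Consequently (4) holds and $j_{i,n}\rightharpoonup j_i$ in $L^2$.

Let $F$ be bounded and continuous. Then

$$\sqrt{\rho_n}\,F(u_n),\quad\sqrt{c_n}\,F(u_n),\quad\sqrt{\rho_np'(\rho_n)}\,F(u_n)\quad\text{converge in }L^2(Q)\tag{13}$$

to the corresponding expressions in $(\rho,u,c)$. Indeed, each prefactor converges in $L^2$ to a function vanishing on $\{\rho=0\}$.

Since $\iint_{\{|u_n|>K\}}\rho_n|u_n|\le C/K$, we also get $\rho_nu_n\to\rho u$ in $L^1$. This gives (1). On $\{\rho>0\}$, define $\sqrt\rho\,\nabla u$ as the weak limit of $\sqrt{\rho_n}\nabla u_n$.

### Step 4: the momentum equation

Take $\varphi(u)=u_a\varphi_K(u)$. Then $|\varphi|\le|u|$, $|\varphi'|\le C$ and $|\varphi''|\le C/K$. By Lemma 5, regular solutions satisfy

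$$\partial_t(\rho\varphi)+\operatorname{div}(\rho u\varphi-2\mu\rho Du\,\varphi')+\varphi'\cdot(\nabla p+J-G)=-2\mu\rho Du:\nabla[\varphi'(u)].$$

The right side is $O(1/K)$ in $L^1$. Write $\nabla p=\sqrt{\rho p'}\,\nabla\Theta(\rho)$ and $J_i=\sqrt{c_i}\,j_i$. By (13), each term on the left passes to the limit in distributions, and so does the initial term. Then let $K\to\infty$. Dominated convergence gives (2) with its datum.

The same two limits in $\nabla(\rho\varphi(u))=\rho\nabla u^T\varphi'+\varphi\nabla\rho$ give (5).

### Step 5: the entropy inequality and the defect

For a.e. $t$, each term of $\mathcal E(t)$ and of $\int_0^t\mathcal D$ is lower semicontinuous under these convergences. Masses pass to the limit. This proves (D1).

If $Y_n\rightharpoonup Y$ in $L^2$, then $\|Y_n\|^2=\|Y\|^2+\|Y_n-Y\|^2+o(1)$. So, with $Q_t=(0,t)\times\Omega$, we have more precisely

$$\limsup_n\Big(2\mu^2\|\nabla(\sqrt{\rho_n}-\sqrt\rho)(t)\|_2^2+A\|j_{i,n}-j_i\|^2_{L^2(Q_t)}+4\mu\|\nabla(\sqrt{c_n}-\sqrt c)\|^2_{L^2(Q_t)}\Big)\le\mathcal G(t).$$

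By the reverse Fatou lemma,
$$2\mu^2\limsup_n\|\nabla(\sqrt{\rho_n}-\sqrt\rho)\|^2_{L^2(Q_t)}\le\int_0^t\mathcal G .$$

In the identity $S_{i,n}(t)=0$, all terms converge except possibly the two products in (12). Each has the form $\int a_nY_n\cdot Y_n'$, where $a_n\to a$ boundedly a.e. and $Y_n,Y_n'$ converge weakly in $L^2$. For such products,
$$\limsup\Big|\int a_nY_n\cdot Y_n'-\int aY\cdot Y'\Big|\le\sup_n\|a_n\|_\infty\,\limsup\|Y_n-Y\|_2\|Y'_n-Y'\|_2 .$$
The last three displays give (D3). ∎

## 5. The defect vanishes under (V)

The idea is that (V) provides density cutoffs whose gradients are small in $L^2$, uniformly in $n$. We pass to the limit with such a cutoff, and then recover any given $B$ by the chain rule.

Fix $B=\beta b$ and $\phi$. Take $M$ with $\operatorname{supp}b'\subset[0,M]$. Under (V), $\Theta$ maps $(0,\infty)$ onto $\mathbb R$. Therefore $\hat\beta=\chi(\Theta/\lambda)$ belongs to $C_c^\infty(0,\infty)$. For large $\lambda$ it equals $1$ near $\operatorname{supp}\beta$, and
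$$\|\nabla\hat\beta(\rho_n)\|_{L^2(Q)}\le C/\lambda .$$
Put $\hat B=\hat\beta\,b_M$. Choosing $\lambda$ large in terms of $M$, we obtain

$$\|J_{i,n}\cdot\nabla\hat B_c(\rho_n,c_n)\|_{L^1}\le \frac CM+\frac C\lambda\|\sqrt s\,b_M'\|_\infty\le\frac{C}M.\tag{14}$$

Apply (10) to
$$Z^1_n=\varphi_K(u_n)\beta(\rho_n),\qquad Z_n^2=\varphi_{2K}(u_n)\hat B(\rho_n,c_n).$$
These converge a.e. and weakly in $L^2H^1$, with norms at most $C_M$ uniformly in $K$. The left sides of (10) pass to the limit. For the transport term, use
$$u_n\cdot\nabla Z_n=\varphi_{4K}(u_n)u_n\cdot\nabla Z_n$$
and recall that $u_n\to u$ a.e. in $Q$, since $\rho>0$ a.e.

By (11) and (14), the limits $Z^1,Z^2$ satisfy (10), with the expected initial data, and with right sides of the form $\operatorname{div}X+\nu$, where

$$\|X\|_{L^2}\le C_M/K,\qquad\|\nu\|\le C/M+C_M/K .$$

Now apply Lemma 5 with $\Phi(Z)=Z^1b(Z^2)$. On the range of $Z$, its derivatives are bounded in terms of $B$ alone. Since $b\circ b_M=b$ and $b'\circ b_M=b'$,
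$$\Phi(Z)=\varphi_KB,\qquad\partial_2\Phi(Z)=\varphi_KB_c .$$
Where $\varphi_KB_c\ne0$ we have $\varphi_{2K}=1$, $\hat B_c=1$ and $\hat B_\rho=0$. Also, $\nabla(\varphi_KB_c\phi)$ vanishes a.e. where $\varphi_KB_c=0$. So Lemma 5 gives, for a.e. $t$,

$$\Big|\Big[\int\varphi_KB\phi\Big]_0^t-\int_0^t\!\!\int\Big\{\varphi_KB\,\partial_t\phi-\phi\,u\cdot\nabla(\varphi_KB)-\phi\varphi_K(\rho B_\rho+cB_c)\operatorname{div}u-AJ_i\cdot\nabla(\varphi_KB_c\phi)\Big\}\Big|\le\frac CM+\frac{C_M}K .$$

For $\varphi\in C_c^\infty$, the identity $\nabla(\varphi(u)B)=\varphi\nabla B+B\nabla u^T\varphi'$ holds for the limit, by weak convergence. It has two consequences as $K\to\infty$:

- With $\varphi=\varphi_K$, we get $\varphi_KB\to B$ in $L^2H^1$. The same holds for $B_c$.
- With $\varphi=u_a\varphi_K$, we get $\operatorname{div}(Bu)=u\cdot\nabla B+B\operatorname{div}u$.

Moreover, $u$ is square integrable on $\{\rho\in\operatorname{supp}\beta\}$, and $J_i$ is square integrable on $\{c\le M\}$. Letting $K\to\infty$ therefore gives $|S_i(t)|\le C/M$. Since $M$ is arbitrary, $S_i=0$. This completes the proof of Theorem 2(a). ∎

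### Proof of Theorem 1

Existence and part (a) follow from Proposition 6 and Theorem 2(a).

For (b), suppose first that $k>3$. Choose $r<3$ with $1/r+1/(2k)<1/2$. The sequence $\rho_n^{-1/2}$ is bounded in $L^\infty L^{2k}$. The sequence $c_n$ is bounded in $L^\infty L^1\cap L^1L^3$, hence in $L^sL^r$ for some $s>1$. With a.e. convergence, this gives $c_n\rho_n^{-1/2}\to c\rho^{-1/2}$ in $L^1L^2$. Since $\sqrt{\rho_n}u_n$ converges weakly-$*$ in $L^\infty L^2$, the flux $c_nu_n$ converges to $cu$ in distributions.

Suppose instead that (V) holds and $c/\sqrt\rho\in L^2$. Then $cu$ and $c\operatorname{div}u$ are integrable. Let $\vartheta$ be a primitive of $(s+1/\Theta')^{-1}$. Our hypotheses imply that $\vartheta$ maps $(0,\infty)$ onto $\mathbb R$. So $\beta=\chi(\vartheta/\lambda)$ is compactly supported, and
$$|\rho\beta'(\rho)|\le C/\lambda,\qquad\|\nabla\beta(\rho)\|_{L^2}\le C/\lambda .$$
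In the identity $S_i=0$ for $B=\beta b_M$, let $\lambda\to\infty$ and then $M\to\infty$. Since $|b_M-cb_M'|\le c\,1_{\{c>M\}}$ and $c|b_M''|\le1/M$, the limit is (3). ∎

## 6. Failure of stability: proof of Theorem 2(b)

We build an array of thin, nearly empty tubes. They carry a finite ion flux but almost no mass, and they disappear in the limit.

Since (V) fails, (P$_0$) holds. The function
$$\Xi(s)=\sqrt s+\Theta(s)-\Theta(0)$$
is finite and increasing, and $s\Xi'(s)$ is bounded near $0$.

Write $x=(x',x_3)$ and $A=A_1$. For large $n$ put
$$r=e^{-n^2},\qquad\eta=e^{-1/r}.$$
The *cores* are the $n^2$ discs of radius $r/n$ centred at the points of $(2\pi/n)\mathbb Z^2$ in the two-dimensional torus.

Near the origin we use the nested cutoffs $\zeta_m(x')=\chi(2^{m+1}n|x'|/r)$, $0\le m\le3$. They are supported in one core, and $\zeta_m=1$ on $\operatorname{supp}\zeta_{m+1}$. Their Dirichlet integrals do not depend on $n$.

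Let $\sigma_n(x')\in[0,1]$ be a smooth logarithmic cutoff that vanishes on the cores and equals $1$ at distance at least $\sqrt r/n$ from their centres. Then
$$\|\nabla\sigma_n\|_2^2\le Cn^2/|\ln r|=C,\qquad|\{\sigma_n<1\}|\le Cr .$$

**The concentration.** Let $\omega$ be the periodization of $r^{-2}\omega_0(\cdot/r)$, where $\omega_0\ge0$ is a fixed bump in the unit disc, normalized so that $\omega$ has mean $1$. Solve $Y-n^2\Delta Y=\omega$ on the two-dimensional torus. Then $Y$ has mean $1$, and for $\xi\ne0$
$$|\hat Y(\xi)|\le Cn^{-2}|\xi|^{-2}(1+r|\xi|)^{-1}.$$
Summing over $\xi$ gives
$$\|Y-1\|_\infty+n^2\|\nabla Y\|_2^2\le Cn^{-2}|\ln r|=C .$$
Also $\|Y-1\|_{W^{1,1}}\le C\|\Delta Y\|_1\le Cn^{-2}$. Define
$$y_n(x')=(1-\zeta_0(x'))\,Y(nx'),\qquad\tau_n=y_n-\Delta y_n .$$
Then $y_n$ is bounded in $H^1\cap L^\infty$ and tends to $1$ in $W^{1,s}$ for all $s<2$. The function $\tau_n$ is supported in the cores and vanishes on $\operatorname{supp}\zeta_1$. It satisfies $\|\tau_n\|_{C^2}\le r^{-C}$.

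For a small fixed $\alpha>0$, set
$$c_{1,n}=c_{2,n}=c_n=1+\alpha y_n\cos x_3\in[\tfrac12,\tfrac32],\qquad\psi_n=0 .$$

**The density.** Define $\rho_*(x_3)>0$ by $p(\rho_*)=p(1)-2\alpha\cos x_3$. Put
$$\varrho_n=\zeta_1+(1-\zeta_1)\frac{c_n}{1-\alpha\sin x_3},$$
and define $\rho_n$ by the convex combination
$$\Xi(\rho_n)=\sigma_n\Xi(\rho_*)+\zeta_3\,\Xi(\sqrt\eta)+(1-\sigma_n-\zeta_3)\,\Xi(\eta\varrho_n).$$
Then $\eta/C\le\rho_n\le C$, and $\rho_n=\rho_*$ outside a set of measure $Cr$. Hence $\int|\ln\rho_n|\le C+Cr|\ln\eta|\le C$.

Moreover $\|\nabla\Xi(\rho_n)\|_2\le C$. This bounds $\nabla\sqrt{\rho_n}$, $\nabla\Theta(\rho_n)$ and $\nabla p(\rho_n)$ in $L^2$. In particular, $p(\rho_n)\to p(\rho_*)$ in $W^{1,s}$ for $s<2$.

**The velocity.** Set
$$u_n=\Big(A\tau_n\frac{1-\alpha\sin x_3}{c_n}+\eta^{-1/4}\lambda(t)\zeta_2\Big)e_3 .$$
The first term carries the ions. The second is a reservoir of kinetic energy, used to satisfy the entropy inequality. We take
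$$\lambda(t)^2=\frac{2C_0(T+1-t)}{k_n},\qquad k_n=\eta^{-1/2}\int\rho_n\zeta_2^2,$$
with $C_0$ fixed below. Since $\rho_n=\sqrt\eta$ on $\{\zeta_3=1\}$, we have $k_n\ge r^3$ for large $n$. So $|\lambda|+|\lambda'|\le r^{-C}$.

**The equations.** The two terms of $u_n$ have disjoint supports, and:

- on $\operatorname{supp}\tau_n$, we have $\rho_nu_n=\eta A\tau_ne_3$;
- on $\operatorname{supp}\zeta_2$, we have $c_n=1$, and $\rho_n\le\sqrt\eta$ is independent of $x_3$;
- on $\operatorname{supp}\nabla\zeta_2$, we have $\rho_n=\eta$.

Thus $\operatorname{div}(\rho_nu_n)=0$, which is (1). Also
$$\operatorname{div}(c_nu_n)=-A\alpha\tau_n\cos x_3=A\Delta c_n,$$
which is (3). Equation (4) is trivial.

The inertial and viscous terms of (2), and also $\rho_n|\nabla u_n|^2$, are uniformly $O(\eta^{1/4}r^{-C})=o(1)$. Hence the residual in (2) is
$$G_n=\nabla(p(\rho_n)+2c_n)+o(1).$$
It converges in $L^\infty L^s$, for every $s<2$, to $\nabla(p(\rho_*)+2\alpha\cos x_3)=0$.

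**The entropy.** The bounds above give $\mathcal D_n(t)\le C_1+o(1)$, with $C_1$ independent of $C_0$. They also give
$$\mathcal E_n(t)=E_n+\tfrac12k_n\lambda(t)^2=E_n+C_0(T+1-t),$$
where $E_n$ is bounded and independent of $t$. With $C_0=C_1+1$, (D1) holds for large $n$.

We have constructed an approximating sequence. Its limit is
$$\rho=\rho_*,\qquad u=0,\qquad\psi=0,\qquad c_1=c_2=1+\alpha\cos x_3 .$$
This limit is stationary while $\Delta c_i\ne0$. It therefore violates (3). ∎

## 7. Relative entropy: proof of Theorem 3

Put $\ell_i=\nabla c_i/c_i$, set to zero where $c_i=0$, and $g_i=\ell_i+z_i\nabla\psi$. Thus $J_i=c_ig_i$. Let
$$\theta_i=\mu/A_i,\qquad\bar D=\partial_t+\bar u\cdot\nabla,\qquad F=\nabla p+J,$$
$$\tilde{\mathcal D}=\int\mu\rho|\nabla\tilde u|^2+\sum_ic_i\big(A_i|\tilde g_i|^2+\mu|\tilde\ell_i|^2\big).$$

In case (b) we have $A_1\bar J_1=A_2\bar J_2=\frac{2A_1A_2}{A_1+A_2}\nabla\bar c$ and $\bar J=2\nabla\bar c$. So in both cases the barred fields solve (1)–(3). Time derivatives below are understood after integration over $(0,t)$, for a.e. $t$.

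### Step 1: truncation

Let $\Lambda_i=\ln\bar c_i+z_i\bar\psi+\theta_i\ln\bar f_i+C_2$, with the constant $C_2$ chosen so that $\Lambda_i\ge0$. Take $B_i=\beta(\rho)b_M(c_i)$, where $0\le\beta\le1$ and $\beta=1$ on $[1/M,M]$. Then $0\le B_i\le c_i$, and $B_i=c_i$ outside
$$\mathcal B_i=\{\rho\notin[1/M,M]\}\cup\{c_i>M\}.$$
For large $M$, strict convexity and superlinear growth give

$$1+\rho+c_i\le C\big(H(\rho|\bar\rho)+h(c_i|\bar c_i)\big)\quad\text{on }\mathcal B_i.\tag{15}$$

Hence $\mathcal R^M=\mathcal R+\sum_i\int(c_i-B_i)\Lambda_i$ satisfies $\mathcal R\le\mathcal R^M\le C\mathcal R$.

By (4) and conservation of the masses, $\mathcal R^M=\mathcal E+I_1+I_2+I_3+\text{const}$, where
$$I_1=\int\rho\big(\tfrac12|\bar w|^2-w\cdot\bar w\big)+\mu^2\rho\big(\tfrac12|\bar v|^2-v\cdot\bar v\big),\qquad I_2=\int p(\bar\rho)-\rho H'(\bar\rho),$$
$$I_3=\int\frac\varepsilon2|\nabla\bar\psi|^2+\sum_i(\theta_i\rho\bar f_i-B_i\Lambda_i).$$
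Their derivatives are obtained by testing the weak equations with smooth functions.

### Step 2: kinetic terms

Equations (6) and (7) hold in distributions. Both have the form
$$\partial_t(\rho a)+\operatorname{div}(\rho a\otimes u)=\operatorname{div}(\rho\Sigma)-F_a .$$
For such an equation and its barred version,
$$\frac d{dt}\int\rho\big(\tfrac12|\bar a|^2-a\cdot\bar a\big)=\int\rho\Sigma:\nabla\bar a+F_a\cdot\bar a+\frac\rho{\bar\rho}\tilde a\cdot\big(\bar F_a-\operatorname{div}(\bar\rho\bar\Sigma)\big)-\rho\,\tilde a\cdot(\tilde u\cdot\nabla)\bar a .$$
Add this identity for $a=w$ to $\mu^2$ times the one for $a=v$, and use three facts:

- The matrix $\nabla\bar v$ is symmetric.
- The field $(\rho/\bar\rho)\tilde v=\nabla(\rho/\bar\rho)$ is orthogonal to $\operatorname{div}(\bar\rho(\nabla\bar u-\nabla\bar u^T))$.
- By (5), $-\int\frac\rho{\bar\rho}\tilde u\cdot\operatorname{div}(\bar\rho\nabla\bar u)=\int\rho(\nabla\tilde u+\tilde u\otimes\tilde v):\nabla\bar u$.

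The result is

$$I_1'-\mu\int\rho|\nabla u|^2\le-\mu\int\rho|\nabla\tilde u|^2+\int\Big(F\cdot\bar w+\frac\rho{\bar\rho}\bar F\cdot\tilde w\Big)+C\mathcal R.\tag{16}$$

### Step 3: pressure terms

Write $\bar p=p(\bar\rho)$ and $\bar p'=p'(\bar\rho)$. The continuity equations give
$$I_2'=\int(\bar p+\bar p'\tilde\rho)\operatorname{div}\bar u-\frac\rho{\bar\rho}\nabla\bar p\cdot\tilde u .$$
Add the pressure part of the force integral in (16), and subtract $\mu\int|\nabla\Theta(\rho)|^2$. We obtain
$$-\int(p-\bar p-\bar p'\tilde\rho)\operatorname{div}\bar u-\mu\int\rho p'|\tilde v|^2-\mu\int\rho(p'-\bar p')\bar v\cdot\tilde v .$$
Young's inequality bounds the last integrand in absolute value by
$$\rho(1+p')|\tilde v|^2+C\rho\frac{(p'-\bar p')^2}{1+p'} .$$
Both $|p-\bar p-\bar p'\tilde\rho|$ and $\rho(p'-\bar p')^2/(1+p')$ are at most $CH(\rho|\bar\rho)$. This follows from Taylor's formula near the range of $\bar\rho$, and from (9) away from it. So the pressure terms total at most $C\mathcal R$.

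### Step 4: ionic terms

The definition of $S_i$, with $\phi=\Lambda_i$, reads
$$\frac d{dt}\int B_i\Lambda_i=\int\big(c_i\bar D\Lambda_i+B_i\tilde u\cdot\nabla\Lambda_i-A_iJ_i\cdot\nabla\Lambda_i\big)+\mathrm{Err}_i+S_i',$$
where $\mathrm{Err}_i$ is an integral over $\mathcal B_i$. By (12),
$$|\mathrm{Err}_i|\le\int_{\mathcal B_i}C_M\big(c_i+c_i|g_i|+\sqrt\rho|\nabla u|+\sqrt\rho|v|\sqrt{c_i}|g_i|\big)+\frac CMc_i|g_i||\ell_i| .$$
Split each of $g_i,\ell_i,v,\nabla u$ into its barred and tilded parts. Young's inequality and (15) give

$$|\mathrm{Err}_i|\le\frac CM\tilde{\mathcal D}+C_M\mathcal R.\tag{17}$$

Put $d_i=\operatorname{div}\bar J_i/\bar c_i$. The barred equations give
$$\bar D\ln\bar f_i=A_id_i,\qquad\bar D\Lambda_i=(A_i+\mu)d_i-\operatorname{div}\bar u+z_i\bar D\bar\psi .$$
Also $A_i\nabla\Lambda_i=A_i\bar g_i+\mu(\bar\ell_i-\bar v)$. Integration by parts gives
$$\int c_id_i=-\int c_i\bar g_i\cdot\tilde\ell_i,\qquad\int\rho\bar f_id_i=-\int\rho\bar f_i\bar g_i\cdot\tilde v .$$

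Add to $I_3'$ the ionic part $\sum_i\int(J_i\cdot\bar w+\rho\bar f_i\bar g_i\cdot\tilde w)$ of the force integral in (16). Apart from $-\sum_i(\mathrm{Err}_i+S_i')$, the sum is
$$\sum_i\int\Big\{(A_i+\mu)c_i\bar g_i\cdot\tilde\ell_i+c_ig_i\cdot(A_i\bar g_i+\mu\bar\ell_i)+(\rho\bar f_i-B_i)\tilde u\cdot\nabla\Lambda_i\Big\}+\int(q\bar u-\varepsilon\nabla\partial_t\bar\psi)\cdot\nabla\tilde\psi .$$

The term containing $\tilde u$ is at most $C_M\mathcal R$. Indeed, $\int_{\{\rho>0\}}(\rho\bar f_i-B_i)^2/\rho\le C_M\mathcal R$, by (15) on $\mathcal B_i$ and by Taylor's formula elsewhere.

Now subtract the ionic and electric parts of $\mathcal D$. We use $\tilde g_i-\tilde\ell_i=z_i\nabla\tilde\psi$ in the forms
$$\bar g_i\cdot\tilde\ell_i+g_i\cdot\bar g_i-|g_i|^2=-|\tilde g_i|^2-z_i\bar g_i\cdot\nabla\tilde\psi,$$
$$\bar g_i\cdot\tilde\ell_i+g_i\cdot\bar\ell_i-|\ell_i|^2=-|\tilde\ell_i|^2+z_i\bar\ell_i\cdot\nabla\tilde\psi+z_i\ell_i\cdot\nabla\bar\psi,$$
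together with $\int\nabla q\cdot\nabla\bar\psi=\varepsilon\int\Delta\psi\,\Delta\bar\psi$. What remains is

$$-\sum_i\int c_i\big(A_i|\tilde g_i|^2+\mu|\tilde\ell_i|^2\big)-\mu\varepsilon\int|\Delta\tilde\psi|^2+\int W\cdot\nabla\tilde\psi,$$

where
$$W=\sum_iz_ic_i\xi_i-\varepsilon\nabla(\partial_t\bar\psi-\mu\Delta\bar\psi),\qquad\xi_i=\bar u-A_i\bar g_i+\mu\bar\ell_i .$$

### Step 5: the electric remainder

We use the bounds
$$\int z_i^2c_i|\nabla\tilde\psi|^2\le C\tilde{\mathcal D},\qquad\int(\sqrt{c_i}-\sqrt{\bar c_i})^2\le\mathcal R .$$

In case (a), the barred equations (3) and (4) give
$$\operatorname{div}\sum_iz_i\bar c_i\xi_i=-\partial_t\bar q+\mu\Delta\bar q=\varepsilon\Delta(\partial_t\bar\psi-\mu\Delta\bar\psi).$$
So $W$ may be replaced by $\sum z_i\tilde c_i\xi_i$. Write $\tilde c_i=(\sqrt{c_i}-\sqrt{\bar c_i})(\sqrt{c_i}+\sqrt{\bar c_i})$. Young's inequality gives
$$\int W\cdot\nabla\tilde\psi\le\tfrac14\tilde{\mathcal D}+C\mathcal R .$$

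In case (b) we have $\xi_1=\xi_2$. Therefore
$$|W|\le C|\sqrt{c_1}-\sqrt{c_2}|(\sqrt{c_1}+\sqrt{c_2})+C\varepsilon .$$
Since $\bar c_1=\bar c_2$ and $\varepsilon|\nabla\tilde\psi|\le\varepsilon+\varepsilon|\nabla\tilde\psi|^2$, we get
$$\int W\cdot\nabla\tilde\psi\le\tfrac14\tilde{\mathcal D}+C\mathcal R+C\varepsilon .$$
This constant, like those in Steps 1–4, is independent of $\varepsilon$.

### Step 6: conclusion

Add these estimates to the identity $\mathcal E(t)+\int_0^t\mathcal D+\mathcal G(t)=\mathcal E_0$, and apply (D3). Set $e=0$ in case (a) and $e=\varepsilon$ in case (b). Then

$$\mathcal R(t)+\mathcal G(t)+\Big(\frac34-\frac CM\Big)\int_0^t\tilde{\mathcal D}\le C\mathcal R(0)+Ce+C_M\int_0^t\mathcal R+\frac CM\mathcal G(t)+C_M\Big(\mathcal G(t)\int_0^t\mathcal G\Big)^{1/2}.$$

Fix $M$ with $C/M\le1/4$. Young's inequality yields
$$\mathcal R(t)+\mathcal G(t)\le C(\mathcal R(0)+e)+C\int_0^t(\mathcal R+\mathcal G).$$
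Gronwall's lemma proves both statements. ∎
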